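\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{zoconj}{0-1 Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\labelenumi}{\theenumi.}

\newcommand{\cp}{\mathrm{cup}}
\newcommand{\ca}{\mathrm{cap}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}

\newcommand{\vtx}[1]{\fill (#1) circle (0.12);}
\newcommand{\legs}{\foreach \p/\q/\n in {-0.4/1/1,-0.4/2/2,-0.4/3/3,
  1/4.4/4,2/4.4/5,3.4/3/6,3.4/2/7,3.4/1/8,2/-0.4/9,1/-0.4/10}
  {\node at (\p,\q) {\tiny $\n$};}}
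\newcommand{\toparcs}{\draw (0,3) to[out=0,in=-90] (1,4)
  (2,4) to[out=-90,in=180] (3,3);}
\newcommand{\botarcs}{\draw (3,1) to[out=180,in=90] (2,0)
  (1,0) to[out=90,in=0] (0,1);}
\newcommand{\sidearcs}{\draw (0,2) to[out=0,in=0,looseness=2] (0,3)
  (1,4) to[out=-90,in=-90,looseness=2] (2,4)
  (3,2) to[out=180,in=180,looseness=2] (3,3);}

\begin{document}

\title{The counterexamples to the 0-1 Conjecture, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  McLarnan and Warrington refuted the 0-1 Conjecture with two pairs of
  permutations: one in $S_{16}$ with $\mu=5$, and one in $S_{10}$ with
  $\mu=4$. They obtained the first value by computer and the second by
  recursion and enumeration. We derive both values by hand, without the
  Kazhdan-Lusztig recursion. The first comes from a $3\times2$ grid in a
  calculus of four-valent planar graphs. The second comes from a variety
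  of $5\times5$ matrices.
\end{abstract}

\maketitle

\section{Introduction}

For $x<w$ in $S_n$, the Kazhdan-Lusztig (KL) polynomial $P_{x,w}$ of
\cite{KL1} has degree at most $(l(w)-l(x)-1)/2$. Its coefficient in that
degree is written $\mu(x,w)$. These numbers weight the edges of the
graphs from which Kazhdan and Lusztig build the representations of
$S_n$, and small cases led to the following guess.

\begin{zoconj}
  No coefficient $\mu(x,w)$ of a symmetric group exceeds $1$.
\end{zoconj}

Our purpose is to give a short proof of the theorem that refuted it.

\begin{thm}[McLarnan and Warrington \cite{MW}]\label{thm:main}
  Write permutations of $\{0,\dots,n-1\}$ in one-line notation, with
  $\mathrm a,\dots,\mathrm f$ standing for $10,\dots,15$. Then
  \begin{enumerate}
  \item $\mu(\mathrm{54109832dc76bafe},\mathrm{c810d942fa53b6e7})=5$;
  \item $\mu(4321098765,9467182350)=4$.
  \end{enumerate}
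\end{thm}

The two permutations in part 1 have the same recording tableau, which
gives a sharper conclusion.

\begin{cor}
  The 0-1 Conjecture fails even within a left cell.
\end{cor}

In \cite{MW}, part 1 rests on a machine computation of $P_{x,w}$; we know
of no earlier proof by hand. Part 2 is proved there by repeated use of
the KL recursion, whose correction terms are found by generating and
sifting lists of $9$ and $34$ permutations. Warrington \cite{War} later
found many more values of $\mu$ by computer. Recently Goertzen,
Lacabanne, Tubbenhauer and Vaz \cite{GLTV} used $\mathfrak{sl}_3$ webs to
show that $\mu$ grows exponentially with $n$. Their main theorem concerns
other pairs, of three-row shape, and first gives a value above $1$ in
$S_{30}$.

The paper \cite{GLTV} is the closest in method to our proof of part 1.
As there, one subtracts smaller webs from a web until it becomes a KL
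basis vector, and then reads $\mu$ from a single coordinate. This
approach goes back to Frenkel, Khovanov and Kirillov \cite{FKK} and to
Khovanov and Kuperberg \cite{KK}. Recognizing a basis vector by its norm
is also standard \cite[Chapter 14]{Lus}. What we add is an explicit
five-term formula for the vector in question. It is written in the
$\mathfrak{so}_6$ graph calculus of Kauffman and Vogel \cite{KV} (see Wu
\cite{Wu} for the link with $\mathfrak{sl}_4$), and it can be verified by
removing only circles, kinks and bigons. For part 2 we resolve a slice of
the Schubert variety. The resolution was suggested by the factors $1+q$
in the computation of \cite{MW}, and a dimension count takes the place of
the lists. Neither proof uses a lemma of \cite{MW}.

Section~\ref{sec:prelim} recalls the general facts we need and sets up
the diagrams. Sections~\ref{sec:diag} and~\ref{sec:geom} prove the two
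parts of Theorem~\ref{thm:main} and can be read independently.

\section{Preliminaries}\label{sec:prelim}

We set $\mu(x,w)=0$ unless $x<w$. The following two results are due to
Kazhdan and Lusztig.

\begin{thm}[{\cite[Theorem 4.2 and \S5]{KL1}}]\label{thm:cell}
  If $x,w\in S_n$ have the same Robinson-Schensted recording tableau,
  then $\mu(x,w)+\mu(w,x)$ depends only on their insertion tableaux.
\end{thm}

\begin{thm}[{\cite[Lemma A.4]{KL1}, \cite{KL2}}]\label{thm:slice}
  Let $x\le w$. The Schubert variety of $w$ meets the opposite Schubert
  cell of $x$ in a variety of dimension $l(w)-l(x)$, called the
  \emph{slice}. The Poincar\'e polynomial of the local intersection
  cohomology of the slice at $x$ is $P_{x,w}(q)$, with $q$ in degree $2$.
\end{thm}

The rest of this section serves part 1. We write $O(v^k)$ for an element
of $v^k\mathbb Z[v]$, or for a vector all of whose coordinates lie there.
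Put
\[
  [2]=v^{-1}+v,\quad [3]=v^{-2}+1+v^2,\quad \kappa=[2][3],\quad
  \delta=v^{-4}+v^{-2}+2+v^2+v^4 .
\]
Note that $[3]+1=[2]^2$ and $3[3]+\delta+1=[2]^4$.

Let $V$ be the free $\mathbb Z[v^{\pm1}]$-module on the letters
$1,2,3,4$. Then $V^{\otimes n}$ has a basis of words, whose places we
number $0,\dots,n-1$. The KL generator $b_k=C'_{s_k}$ of the Hecke
algebra acts on places $k$ and $k+1$ by
\begin{equation}\label{eq:b}
  ij\mapsto v^{-1}\,ij+ji,\qquad ji\mapsto ij+v\,ji,\qquad ii\mapsto0
  \qquad(i<j).
\end{equation}
Let $\cN\subset V^{\otimes16}$ be spanned by the words in which $1,2,3,4$
occur $5,5,3,3$ times. For such a word $\ba$, let $\pi(\ba)\in S_{16}$
list the places of the $4$'s, then of the $3$'s, $2$'s and $1$'s, each in
increasing order. The $\pi(\ba)$ are the minimal coset representatives
for $S_3\times S_3\times S_5\times S_5$, and \eqref{eq:b} identifies
$\cN$ with the corresponding antispherical module.

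\begin{thm}[{\cite{Deo}, \cite[Theorem 3.1, Proposition 3.4]{Soe}}]
  \label{thm:par}
  There is an involution of $\cN$, called bar, that inverts $v$, commutes
  with the $b_k$, and is unitriangular with respect to $l(\pi(\ba))$. For
  each word $\ba$ there is a unique bar-invariant vector
  $C_\ba=\ba+O(v)$. The coefficient of $v\ba'$ in $C_\ba$ is
  $\mu(\pi(\ba'),\pi(\ba))$.
\end{thm}

For $S\subseteq\{1,2,3,4\}$, let $e_S=\sum v^{\mathrm{inv}(\ba)}\ba$,
summed over the orderings $\ba$ of $S$, where $\mathrm{inv}$ counts
inversions. Let $L\subset V^{\otimes2}$ be spanned by the $e_S$ with
$|S|=2$, and abbreviate $e_S\otimes e_{S'}$ to $S|S'$. For
$S=12,13,14,23,24,34$ set $h(S)=0,1,2,2,3,4$ respectively. Define
\[
  \cp=e_{1234}=\sum_S v^{h(S)}\,S|S^c,\qquad
  \ca(S|S')=\begin{cases}v^{h(S)-4}&\text{if }S'=S^c,\\
  0&\text{otherwise,}\end{cases}
\]
and define two operators on $L\otimes L\subset V^{\otimes4}$:
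\[
  U=\cp\circ\ca,\qquad X=b_0b_2b_1-[2].
\]
By \eqref{eq:b}, $X$ kills $S|S$. If $S=\{k,i\}$ and $S'=\{k,j\}$ with
$i<j$, then $X$ acts on $S|S'$ and $S'|S$ as \eqref{eq:b} acts on $ij$
and $ji$. On the six vectors $S|S^c$, in the order above, its matrix is
\begin{equation}\label{eq:X}
  \begin{pmatrix}
    v^{-3}+v^{-1}&v^{-2}&v^{-1}&v^{-1}&1&0\\
    v^{-2}&2v^{-1}&1&1&0&1\\
    v^{-1}&1&[2]&0&1&v\\
    v^{-1}&1&0&[2]&1&v\\
    1&0&1&1&2v&v^2\\
    0&1&v&v&v^2&v+v^3
  \end{pmatrix}.
\end{equation}
Thus $X$ is symmetric, and its entries have nonnegative coefficients.

A \emph{diagram} is a plane graph in a disk with four-valent vertices and
with $2n$ legs ending on the boundary; arcs and circles are allowed.
Number the legs clockwise. Reading each vertex as $X$ and each turn as a
cup or a cap, we obtain a vector in $L^{\otimes2n}$.

\begin{lem}\label{lem:calc}
  This vector depends only on the isotopy class of the diagram. A circle
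  may be removed for a factor $\delta$, and a kink (a vertex with two
  adjacent edges joined) for a factor $\kappa$. A bigon may be expanded by
  \begin{equation}\label{eq:bigon}
    X^2=[2]X+[2]^2U .
  \end{equation}
\end{lem}

In the first term of \eqref{eq:bigon} the two vertices merge. In the
second they are erased, and the two outer edges at each are joined.

\begin{proof}
  The identities $\ca\circ\cp=\delta$, $X\,\cp=\kappa\,\cp$ and
  \eqref{eq:bigon} are read from the matrices. Zigzags straighten because
  $h(S)+h(S^c)=4$. It remains to see that $X$ equals its quarter turn
  $X'=(\ca\otimes1\otimes1)(1\otimes X\otimes1)(1\otimes1\otimes\cp)$.

  All our maps commute with quantum $\mathfrak{sl}_4$ \cite{Jim}. Since
  $L\otimes L$ is a sum of three distinct irreducibles, its commutant has
  dimension three. Consider the matrix entries
  \[
    12|12\to12|12,\qquad 12|34\to34|12,\qquad 12|13\to13|12 .
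  \]
  For $1$, $U$ and $X$ they are $(1,0,0)$, $(0,1,0)$ and $(0,0,1)$. For
  $X'$ they are the entries $12|34\to34|12$, $34|34\to34|34$ and
  $13|34\to34|13$ of $X$, namely $(0,0,1)$. Hence $X'=X$.
\end{proof}

Because $L$ is irreducible, a diagram with two legs is a multiple of an
arc, so closed diagrams may be drawn on the sphere. Let
$\langle D,D'\rangle$ be the value of the closed diagram formed by gluing
the mirror image of $D$ to $D'$. Let $(\ ,\ )$ be the bilinear form for
which the vectors $S_1|\cdots|S_{2n}$ are orthonormal. The transpose of
$\cp$ is $v^4\,\ca$, and $X$ is symmetric, so
\begin{equation}\label{eq:form}
  (D,D')=v^{4n}\langle D,D'\rangle .
\end{equation}
Lowest terms cannot cancel in a sum of squares, so $u=O(v^k)$ if and only
if $(u,u)=O(v^{2k})$. In particular, such an estimate for a combination
of diagrams is unaffected by rotating or reflecting the disk.

\section{Diagrammatic Proof of Theorem~\ref{thm:main}.1}\label{sec:diag}

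Let $x$ and $w$ be the permutations in part 1. They are the column
reading words of two standard tableaux of shape $(5,5,3,3)$. Recording
the row of each of $0,1,\dots,15$ in these tableaux gives the words
\[
  \bx=12\;1234\;1234\;1234\;12,\qquad \bw=12\;1122\;1133\;3244\;24 ,
\]
and $\pi(\bx),\pi(\bw)$ are the row reading words. The recording tableau
of either kind of reading word depends only on the shape. Also
$l(x)=32<53=l(w)$. By Theorems~\ref{thm:cell} and~\ref{thm:par}, it
therefore suffices to show that $v\bx$ has coefficient $5$ in $C_\bw$.

For $u\in V^{\otimes20}$, let $u^\flat\in V^{\otimes16}$ be obtained by
keeping only the words that end in $3434$ and deleting that ending. With
the diagrams of Figure~\ref{fig:main}, put
\begin{equation}\label{eq:E}
  W=G-Y-Z-Z',\qquad E=b_3b_7b_{11}W-B .
\end{equation}
We will show that $C_\bw=E^\flat$. Leg $j$ occupies places $2j-2$ and
$2j-1$, so $b_3$, $b_7$ and $b_{11}$ act in the middle of the pairs of
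legs $\{2,3\}$, $\{4,5\}$ and $\{6,7\}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.52]
  \begin{scope}
    \legs
    \foreach \y in {1,2,3}{\draw (0,\y)--(3,\y); \vtx{1,\y} \vtx{2,\y}}
    \draw (1,0)--(1,4) (2,0)--(2,4);
    \node at (1.5,-1.3) {$G$};
  \end{scope}
  \begin{scope}[xshift=6.5cm]
    \legs \botarcs
    \draw (0,3)--(3,3) (0,2) to[out=0,in=-90] (1,3)--(1,4)
      (3,2) to[out=180,in=-90] (2,3)--(2,4);
    \vtx{1,3} \vtx{2,3}
    \node at (1.5,-1.3) {$Z$};
  \end{scope}
  \begin{scope}[xshift=13cm]
    \legs \toparcs
    \draw (0,1)--(3,1) (0,2) to[out=0,in=90] (1,1)--(1,0)
      (3,2) to[out=180,in=90] (2,1)--(2,0);
    \vtx{1,1} \vtx{2,1}
    \node at (1.5,-1.3) {$Z'$};
  \end{scope}
  \begin{scope}[yshift=-7cm]
    \legs \toparcs \botarcs
    \draw (0,2)--(3,2);
    \node at (1.5,-1.3) {$Y$};
  \end{scope}
  \begin{scope}[xshift=6.5cm,yshift=-7cm]
    \legs \sidearcs \botarcs
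    \node at (1.5,-1.3) {$A$};
  \end{scope}
  \begin{scope}[xshift=13cm,yshift=-7cm]
    \legs \sidearcs
    \draw (0,1)--(3,1) (1,0)--(1.5,1)--(2,0);
    \vtx{1.5,1}
    \node at (1.5,-1.3) {$B$};
  \end{scope}
\end{tikzpicture}
\caption{Six diagrams with ten legs.}\label{fig:main}
\end{figure}

\begin{lem}\label{lem:bar}
  The vector $E^\flat$ lies in $\cN$ and is bar-invariant.
\end{lem}

\begin{proof}
  Let $D$ consist of the arcs $\{1,2\},\{3,4\},\{5,6\},\{7,10\},\{8,9\}$.
  Then $D^\flat=e_{1234}^{\otimes3}\otimes e_{12}^{\otimes2}$. The
  solutions of $b_ku=[2]u$ for all $k\ne3,7,11,13$ are spanned by products
  of five $e_S$ with $|S|=4,4,4,2,2$, and $D^\flat$ is the only such
  product in $\cN$. So bar multiplies $D^\flat$ by a scalar. The scalar
  is $1$ by unitriangularity, since the word of $D^\flat$ with the
  largest $l(\pi(\ba))$ has coefficient $1$.

  Let $X_j$ and $U_j$ act on legs $j$ and $j+1$. Then
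  \begin{gather}
    A=U_2U_4U_6D,\qquad B=U_2U_4U_6X_7D,\qquad Y=U_3U_5A,\notag\\
    Z=X_2X_6Y,\qquad Z'=X_1X_7Y,\qquad
    G=X_5X_6X_7X_4X_5X_6\,(U_3U_2U_4D).\label{eq:G}
  \end{gather}
  By the definition of $X$ and by \eqref{eq:bigon}, each operator here is
  a polynomial in $b_0,\dots,b_{14}$ over $\mathbb Q([2])$. It therefore
  commutes with $\flat$ and with bar, as does $b_3b_7b_{11}$.
\end{proof}

To prove that $E^\flat=\bw+O(v)$ we need estimates for the diagrams of
Figure~\ref{fig:small}. Call a diagram without cycles a \emph{forest}.
For a triangle $\Delta$, let $\Delta^\circ$ consist of three arcs, one
joining the two legs at each corner.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.48]
  \begin{scope}
    \draw (0,1)--(3,1) (1,0)--(1,1)--(2,3) (2,0)--(2,1)--(1,3);
    \vtx{1,1} \vtx{2,1} \vtx{1.5,2}
    \node at (1.5,-0.8) {$\Delta$};
  \end{scope}
  \begin{scope}[xshift=5cm]
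    \draw (0,1)--(3,1) (0,2)--(3,2) (1,0)--(1,3) (2,0)--(2,3);
    \vtx{1,1} \vtx{2,1} \vtx{1,2} \vtx{2,2}
    \node at (1.5,-0.8) {$Q$};
  \end{scope}
  \begin{scope}[xshift=10cm]
    \draw (0,1)--(3,1) (0,2)--(3,2) (1,0)--(1,2)--(2,3.6)
      (2,0)--(2,2)--(1,3.6);
    \vtx{1,1} \vtx{2,1} \vtx{1,2} \vtx{2,2} \vtx{1.5,2.8}
    \node at (1.5,-0.8) {$H$};
  \end{scope}
  \begin{scope}[xshift=15cm]
    \draw (1,0)--(1,3) (2,0)--(2,3) (1,1)--(2,1) (1,2)--(2,2)
      (1,1) to[out=180,in=180,looseness=2.5] (1,2)
      (2,1) to[out=0,in=0,looseness=2.5] (2,2);
    \vtx{1,1} \vtx{2,1} \vtx{1,2} \vtx{2,2}
    \node at (1.5,-0.8) {$K$};
  \end{scope}
\end{tikzpicture}
\caption{The triangle, the square, the house and the ring.}
\label{fig:small}
\end{figure}

Expanding the two bigons of the ring and multiplying from left to right
gives
\begin{equation}\label{eq:K}
  K=[2]^2(X+[2])^2=[2]^3\bigl(3X+[2]\cdot1+[2]U\bigr).
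\end{equation}
In particular, $K$ is invariant under rotation.

\begin{lem}\label{lem:small}
  The following estimates hold.
  \begin{enumerate}
  \item Attaching a new vertex to the end of one leg multiplies $(u,u)$
    by $1+O(v)$. Every forest $T$ has $(T,T)=1+O(v)$.
  \item $\Delta=v^{-1}\Delta^\circ+O(1)$.
  \item $Q=O(1)$, $H=O(v^{-1})$ and $(G,G)=4+O(v)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  By \eqref{eq:bigon}, two vertices joined by three edges equal
  $[2]\kappa+[2]^2=[2]^4$ times a strand. So attaching a vertex multiplies
  $(u,u)$ by $v^4[2]^4$. Forests are built in this way from arcs, each of
  which contributes $v^4\delta$. This proves part 1.

  For four-legged $D$ and $D'$, place $D$ and $D'$ at the poles of a
  sphere, join them by four meridians, and add the equator. Call the
  value $R(D,D')$. If $D'$ is $1$ or $U$, then $D'$ and the equator form
  a ring, so $R(D,D')=\langle D,K\rangle$. For $D,D'\in\{1,U\}$,
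  equation \eqref{eq:K} now gives
  \begin{equation}\label{eq:R}
  \begin{aligned}
    R(D,D')&=[2]^4\delta\,(3[3]+\delta+1)=v^{-12}+O(v^{-11}),\\
    R(X,D')&=[2]^3\delta\,(3[2]^4+2[2]\kappa)=O(v^{-11}).
  \end{aligned}
  \end{equation}
  When a diagram is glued to its mirror image, its horizontal strands
  close up into circles of latitude. Hence
  \[
    \langle\Delta,\Delta\rangle=R(X^2,1),\quad
    \langle Q,Q\rangle=R(1,K),\quad
    \langle H,H\rangle=R(X^2,K),\quad
    \langle G,G\rangle=R(K,K).
  \]
  The first of these is $v^{-14}+O(v^{-13})$. Since
  $\langle\Delta,\Delta^\circ\rangle=\kappa^3\delta$ and
  $\langle\Delta^\circ,\Delta^\circ\rangle=\delta^3$, the vector
  $u=\Delta-v^{-1}\Delta^\circ$ has $(u,u)=(1-2+1)v^{-2}+O(v^{-1})$. This
  proves part 2.

  The graph of $R(X,X)$ is an octahedron. So it equals
  $\langle\Delta,\Delta_1\rangle$, where $\Delta_1$ is $\Delta$ turned by
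  one leg. As $\langle\Delta^\circ,\Delta_1^\circ\rangle=\delta$, part 2
  gives $(\Delta,\Delta_1)=O(v^{-1})$, that is, $R(X,X)=O(v^{-13})$.
  Combining this with \eqref{eq:bigon}, \eqref{eq:K} and \eqref{eq:R}, we
  get
  \[
    R(1,K)=O(v^{-16}),\quad R(X^2,K)=O(v^{-18}),\quad
    R(K,K)=4v^{-20}+O(v^{-19}).
  \]
  Part 3 follows from \eqref{eq:form}.
\end{proof}

\begin{lem}\label{lem:W}
  $W=12|12|12|13|13|34|24|24|34|34+O(v)$.
\end{lem}

\begin{proof}
  The forests $Y,Z,Z'$ are orthonormal modulo $v$, because
  $\langle Y,Z\rangle=\langle Y,Z'\rangle=\kappa^2\delta^3$ and
  $\langle Z,Z'\rangle=\kappa^4\delta$. Erasing the arcs $\{8,9\}$ and
  $\{10,1\}$ from $Y$ and $Z$ leaves forests $Y_0$ and $Z_0$, which are
  likewise orthonormal modulo $v$. Capping these two pairs of legs in $G$
  produces two kinks and a bigon. The result is
  \[
    \kappa^2\bigl([2]\Delta+[2]^2Z_0\bigr)=v^{-8}(Y_0+Z_0)+O(v^{-7}),
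  \]
  since here $\Delta^\circ=Y_0$. By \eqref{eq:form}, both $(G,Y)$ and
  $(G,Z)$ are $1+O(v)$. Reflecting top to bottom shows the same for
  $(G,Z')$. Therefore $(W,W)=4-6+3+O(v)=1+O(v)$, and $W$ is congruent
  modulo $v$ to a single basis vector, up to sign.

  To identify that vector, use \eqref{eq:G}. In $U_3U_2U_4D$ the term
  $12|12|12|34|34|34|12|12|34|34$ has coefficient $1$. Apply
  $X_6,X_5,X_4,X_7,X_6,X_5$ in turn, following the entries
  \[
    34|12\to13|24,\qquad 34|13\to13|34,\qquad 24|12\to12|24,
  \]
  each of which equals $1$. We arrive at the vector in the statement. No
  entry has a negative coefficient, so the coordinate of $G$ at this
  vector has a positive constant term. The vector does not occur in $Y$,
  $Z$ or $Z'$, because its labels are complementary neither on legs $3,4$
  nor on legs $8,9$.
\end{proof}

Let $c_j$ cap legs $j$ and $j+1$, the other legs keeping their numbers.
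For $I\subseteq\{2,4,6\}$, put $c_I=\prod_{j\in I}c_j$.

\begin{lem}\label{lem:caps}
  If $|I|$ is $1$ or $2$, then $c_IW=O(v^{1-3|I|})$. Moreover,
  \begin{equation}\label{eq:three}
    U_2U_4U_6W=\bigl([2]^9-[2]\bigr)B
      +\bigl([2]^{10}-[2]^2-(\kappa^2+1)\delta\bigr)A .
  \end{equation}
\end{lem}

\begin{proof}
  For $|I|\le2$, both $c_IY$ and $c_IZ'$ are forests, so only $G-Z$
  matters. Left-right symmetry leaves four cases. In each we expand the
  bigons created by the caps and apply Lemma~\ref{lem:small}.

  \emph{Case $I=\{4\}$.} Here $c_4G=[2]H+[2]^2Q$, while $c_4Z$ is a bigon
  together with two arcs. Both are $O(v^{-2})$.

  \emph{Case $I=\{2\}$.} Here $c_2G=[2]H+[2]^2\Delta^+$. The house has
  legs $5,6$ at its apex, and $\Delta^+$ is a triangle attached by one leg
  to a vertex carrying legs $4,5,6$. So $\Delta^+=v^{-1}T+O(1)$, where $T$
  consists of the arcs $\{8,9\},\{10,1\}$ and a vertex with legs
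  $4,5,6,7$. Since $c_2Z=\kappa T$, the terms $v^{-3}T$ cancel, and
  $c_2(G-Z)=O(v^{-2})$.

  \emph{Case $I=\{2,4\}$.} Apply $c_4$ to the previous case. Let $\Delta$
  be the triangle with corners $\{6,7\},\{8,9\},\{10,1\}$. Then
  $c_4\Delta^+=\kappa\Delta$ and $c_4c_2Z=\kappa^2\Delta^\circ$. Two
  successive bigon expansions give
  $c_4H=[2]\bigl([2]\Delta+[2]^2T_1\bigr)+[2]^2\Delta$, with $T_1$ a
  forest. Thus $c_4c_2G$ and $c_4c_2Z$ both equal
  $v^{-6}\Delta^\circ+O(v^{-5})$.

  \emph{Case $I=\{2,6\}$.} The top two rows of $G$ close up into a ring,
  so \eqref{eq:K} gives
  \[
    c_2c_6G=[2]^3\bigl(3\Delta+[2]T_2+[2]J\bigr).
  \]
  Now $\Delta$ has corners $\{4,5\},\{8,9\},\{10,1\}$, the forest $T_2$
  is the bottom row crossing the two columns, and $J$ is the arc
  $\{4,5\}$ together with a bigon on legs $8,9,10,1$. We have
  $J=[2]^2\Delta^\circ+O(v^{-1})$ and $c_2c_6Z=\kappa^2\Delta^\circ$.
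  Again both $c_IG$ and $c_IZ$ equal $v^{-6}\Delta^\circ+O(v^{-5})$.

  Finally, $c_4$ sends $\Delta$, $T_2$ and $J$ in the last case to
  $\kappa$, $1$ and $\delta$ times the bigon. So the three caps send $G$
  to $[2]^4(3[3]+1+\delta)=[2]^8$ times the bigon. They send $Z'$ to the
  bigon itself. Inserting three cups turns the bigon into $[2]B+[2]^2A$.
  As $U_2U_4U_6Z=\kappa^2\delta A$ and $U_2U_4U_6Y=\delta A$, we obtain
  \eqref{eq:three}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.1]
  On $L\otimes L\subset V^{\otimes4}$, write the middle generator as
  $b_1=v^3U+b'$. We need three facts about $b'$.
  \begin{itemize}
  \item[(a)] $b'(S|S')=O(1)$ for all $S,S'$.
  \item[(b)] The coefficient of the word $1234$ in $b'(S|S')$ is $O(v)$.
  \item[(c)] Modulo $v$, the map $b'$ sends $12|12$, $13|13$, $34|24$ to
    the words $1122$, $1133$, $3244$.
  \end{itemize}
  Indeed, by \eqref{eq:b}, the word $1234$ has coefficient $v^{-1}$ in
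  $b_1(12|34)$, coefficient $1$ in $b_1(13|24)$, and coefficient $0$
  otherwise. This $v^{-1}$ is the only negative power in any $b_1(S|S')$.
  Comparison with $v^3U(S|S^c)=v^{h(S)-1}e_{1234}$ gives (a) and (b). In
  (c) we have $U=0$, and \eqref{eq:b} applies directly.

  Substituting for $b_3$, $b_7$ and $b_{11}$ gives
  $b_3b_7b_{11}W=\sum_{I\subseteq\{2,4,6\}}E_I$, where $E_I$ uses $v^3U$
  on the pairs of legs indexed by $I$ and $b'$ on the other pairs. By
  Lemma~\ref{lem:W}, (a) and (c), we have $E_\emptyset=\bw3434+O(v)$. By
  Lemma~\ref{lem:caps} and (a), we have $E_I=O(v)$ when $|I|$ is $1$ or
  $2$. Since
  \[
    v^{10}[2]^{10}=1+10v^2+O(v^4),\qquad
    v^{10}\kappa^2\delta=1+5v^2+O(v^4),
  \]
  equation \eqref{eq:three} yields
  \begin{equation}\label{eq:five}
    E_{\{2,4,6\}}-B=(10-5)\,vA+O(v^2).
  \end{equation}
  Hence $E^\flat=\bw+O(v)$, and $E^\flat=C_\bw$ by Lemma~\ref{lem:bar}
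  and Theorem~\ref{thm:par}.

  The word $\bx3434$ reads $1234$ on each of the three pairs of legs. By
  (b), every factor $b'$ therefore improves the estimate for its
  coefficient by a power of $v$. That coefficient is thus $O(v^3)$ in
  $E_\emptyset$, and $O(v^2)$ in $E_I$ when $|I|$ is $1$ or $2$. In $A$
  it is $1$. By \eqref{eq:five}, the coefficient of $\bx$ in $C_\bw$ is
  $5v+O(v^2)$.
\end{proof}

\section{Geometric Proof of Theorem~\ref{thm:main}.2}\label{sec:geom}

Now let $x=4321098765$ and $w=9467182350$, so that $x<w$, $l(x)=20$ and
$l(w)=31$. In a $5\times5$ matrix, call the first two rows, the last two
rows, the first two columns and the last two columns the four
\emph{outer pairs}. Let $\cX$ be the variety of complex $5\times5$
matrices in which each outer pair has rank at most $1$, as do the upper
left and lower right $3\times3$ blocks. We first resolve $\cX$, and then
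show that it is the slice.

The upper left and lower right conditions lead to the variety $\cK$ of
matrices
\[
  N=\begin{pmatrix}a&b&c\\ d&e&f\\ g&h&i\end{pmatrix}
  \qquad\text{with}\qquad ae=bd,\quad ei=fh .
\]
Let $\cS$ be the surface of triples of lines $\lambda\subset\bbC^3$ and
$\lambda_1,\lambda_2\subset\bbC^2$ such that the first two coordinates
map $\lambda$ into $\lambda_1$ and the last two map it into $\lambda_2$.
This is $\bbP^2$ blown up at two points, so its Poincar\'e polynomial is
$1+3q+q^2$. The conditions
\[
  (a,d)\in\lambda_1,\qquad (b,e,h)\in\lambda,\qquad (f,i)\in\lambda_2
\]
on $N$ define a vector bundle $\widetilde\cK$ of rank $5$ over $\cS$. It
maps onto $\cK$, with a single point over each $N$ with $e\ne0$.

Given $M\in\cX$, choose for each outer pair a line in $\bbC^2$ containing
its five columns (for a pair of rows) or its five rows (for a pair of
columns). If $t_1,\dots,t_4$ are column vectors spanning these lines, then
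\[
  M=\mathrm{diag}(t_1,1,t_2)\;N\;\mathrm{diag}(t_3,1,t_4)^{\mathsf T}
\]
for a unique $3\times3$ matrix $N$. The two remaining rank conditions say
exactly that $N\in\cK$. Rescaling the $t_j$ rescales the outer rows and
columns of $N$, and this action lifts to $\widetilde\cK$. We obtain a
bundle $\widetilde\cX$ over $(\bbP^1)^4$ with fiber $\widetilde\cK$, and
a projective birational map $\tau\colon\widetilde\cX\to\cX$. Thus $\cX$
is irreducible of dimension $4+7=11$, and $\tau$ is a resolution.

\begin{lem}\label{lem:slice}
  The slice for $x$ and $w$ is isomorphic to $\cX$, with $x$
  corresponding to $0$.
\end{lem}

\begin{proof}
  Let $u_0,\dots,u_9$ be the standard basis of $\bbC^{10}$. The opposite
  cell of $x$ is parametrized by the matrices $M=(M_{ij})$ with
  $5\le i\le9$ and $0\le j\le4$. The subspace $F_p$ of the flag attached
  to $M$ is spanned by the first $p$ of the vectors
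  $u_4',\dots,u_0',u_9,\dots,u_5$, where $u_j'=u_j+\sum_iM_{ij}u_i$. On
  the Schubert variety of $w$ we have
  \[
    \dim\bigl(F_p\cap\mathrm{span}(u_0,\dots,u_{r-1})\bigr)
    \ \ge\ \#\{j<p: w(j)<r\}.
  \]
  For the following $(p,r)$, the left side is the dimension of the kernel
  of the indicated submatrix of $M$.
  \[
  \begin{array}{c|cccccc}
    (p,r)&(5,2)&(2,5)&(8,5)&(5,8)&(7,3)&(3,7)\\\hline
    \text{rows}&\text{all}&\text{all}&5,6&8,9&5,6,7&7,8,9\\
    \text{columns}&0,1&3,4&\text{all}&\text{all}&0,1,2&2,3,4\\
    \text{right side}&1&1&4&4&2&2
  \end{array}
  \]
  So the slice is a closed subvariety of the irreducible variety $\cX$.
  Both have dimension $11$, so they coincide.
\end{proof}

Let $\cZ_1,\cZ_2\subset\cX$ consist of the matrices of rank at most $1$
supported in the upper right and the lower left $2\times2$ block,
respectively. Each has dimension $3$.

\begin{lem}\label{lem:fibers}
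  The map $\tau$ is small outside $\cZ_1\cup\cZ_2$. Its fiber over a
  nonzero point of $\cZ_1\cup\cZ_2$ is irreducible of dimension $4$. Its
  fiber over $0$ has Poincar\'e polynomial $(1+q)^4(1+3q+q^2)$.
\end{lem}

\begin{proof}
  Let $\varphi$ be the dimension of the fiber of $\widetilde\cK$ over
  $N$. This fiber is all of $\cS$ exactly when every entry other than $c$
  and $g$ vanishes; otherwise $\varphi\le1$. If $\varphi=1$, then $e=0$,
  and the nonzero entries among $a,b,d,f,h,i$ lie in one of the sets
  \begin{equation}\label{eq:sets}
    \{h,i\},\quad\{a,b\},\quad\{f,i\},\quad\{a,d\},\quad\{a,i\}.
  \end{equation}
  Indeed, if $(b,e,h)\ne0$, then $\lambda$ is fixed, so $\lambda_1$ or
  $\lambda_2$ must move. This gives the first two sets. If $(b,e,h)=0$,
  then either $\lambda_1$ moves, or $\lambda_2$ moves, or $\lambda$ moves
  alone, which requires $d=f=0$. This gives the other three.

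  Now suppose that exactly $k$ outer pairs of $M$ vanish. Equivalently,
  the corresponding $k$ outer rows and columns of $N$ vanish. The lines
  for these pairs are free and the other lines are determined. So
  $\tau^{-1}(M)$ is a bundle over $(\bbP^1)^k$ whose fiber is the fiber
  of $\widetilde\cK$ over $N$. It has dimension $k+\varphi$.

  Fix the vanishing pairs and $\varphi$, and let $m$ be the dimension of
  the set of such $N$. The corresponding $M$ form a set of dimension
  $4-k+m$. Smallness asks that $(4-k+m)+2(k+\varphi)<11$ away from a
  dense open set, that is, $m+k+2\varphi<7$. Upper bounds for $m$ are as
  follows, with a dash for an empty case.
  \[
  \begin{array}{c|ccccc}
    &k=0&k=1&k=2&k=3&k=4\\\hline
    \varphi=0&7&5&4&2&1\\
    \varphi=1&4&3&2&1&-\\
    \varphi=2&2&-&1&-&0
  \end{array}
  \]
  For $\varphi=0$ we count the surviving entries of $N$, noting that one
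  equation of $\cK$ survives when $k=1$. For $\varphi=1$ we use
  \eqref{eq:sets} and $e=0$. Each outer row or column contains $c$ or
  $g$. When $k=2$ and one of $c,g$ survives, the other surviving entries
  are $e,d,h$ or $e,b,f$, and at most one of them is nonzero. For
  $\varphi=2$ only $c$ and $g$ can be nonzero.

  The inequality holds except when $(k,\varphi)$ is $(0,0)$, $(2,2)$ or
  $(4,2)$. These cases are a dense open set, the nonzero points of
  $\cZ_1\cup\cZ_2$, and the origin. In the last two, the fiber of $\tau$
  is an $\cS$-bundle over $(\bbP^1)^2$ or $(\bbP^1)^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.2]
  By the decomposition theorem \cite{BBD}, $R\tau_*\mathbb Q[11]$ is a
  self-dual direct sum of shifted intersection complexes. Away from $0$
  the map $\tau$ is semismall. There the summands are unshifted, they
  occur on the strata whose codimension is twice the fiber dimension, and
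  their local systems are spanned by the top-dimensional components of
  the fibers \cite[\S4.2]{dCM}. So Lemma~\ref{lem:fibers} gives
  \[
    R\tau_*\mathbb Q[11]\cong
    \IC(\cX)\oplus\IC(\cZ_1)\oplus\IC(\cZ_2)\oplus\mathcal C,
  \]
  where $\mathcal C$ is self-dual and supported at $0$. Each $\cZ_j$ has
  codimension $8$ and a small resolution with fiber $\bbP^1$ over $0$, so
  it contributes $q^4(1+q)$ to the stalk at $0$. By
  Theorem~\ref{thm:slice} and Lemma~\ref{lem:slice},
  \[
    (1+q)^4(1+3q+q^2)=P_{x,w}(q)+2q^4(1+q)+\gamma(q),
    \qquad \gamma(q)=q^{11}\gamma(q^{-1}).
  \]
  The left side is $1+7q+19q^2+26q^3+19q^4+7q^5+q^6$, and
  $\deg P_{x,w}\le5$. This forces $\gamma=q^5+q^6$. Hence
  $\mu(x,w)=7-2-1=4$.
\end{proof}

\begin{remark}
  The last display determines the whole polynomial,
  $P_{x,w}=1+7q+19q^2+26q^3+17q^4+4q^5$, in agreement with \cite{MW}. In
  $S_{16}$ we compute only the coefficient that Theorem~\ref{thm:main}
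  concerns. The separate statements in \cite{MW} that these examples are
  the smallest possible come from exhaustive searches, which we do not
  replace.
\end{remark}

\end{document}
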